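# Gluing different gravitational models: the common tangent condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two different theories of gravity can be joined along a hypersurface. We derive the junction conditions for any two Lagrangians built from the Riemann tensor and finitely many of its derivatives, across a hypersurface of any causal character. In vacuum they force the two Lagrangians to have a common tangent. For analytic non-degenerate theories, this algebraic condition is the only local obstruction to a prescribed jump across a non-null hypersurface. Two $f(R)$ models can likewise be glued in vacuum exactly when their graphs share a tangent line. The Ricci scalar can jump only between the points of contact, and never across a null hypersurface. Finally, in the Einstein frame, we prove local existence and uniqueness for the Cauchy problem of two glued $f(R)$ models, with a freely moving interface and no symmetry.

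## I. Introduction

In several modified gravity models the effective law of gravity changes from one region to another. Screening mechanisms tie the change to the environment [1], while über-gravity ties it to the scalar curvature [2]. A sharp change is described by two theories that meet on a hypersurface. One then needs to know the junction conditions, whether any solution satisfies them, and whether they determine the motion of the interface.

For a single theory, junction conditions have been studied extensively since Israel [3]. They are known for $f(R)$ gravity [4, 5], quadratic gravity [6], and scalar-tensor gravity including null hypersurfaces [7]. The most general *distributional* treatment is due to Senovilla [8]. It covers one Lagrangian containing up to $m$ derivatives of the curvature, and a timelike hypersurface. Every term of the field equations, expanded by the chain rule, is required to be a distribution. A matching without shells then generically needs $2m+1$ continuous derivatives of the curvature. That work notes that the unexpanded equations may give different conditions.

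Two different theories were considered by Aalipour and Khosravi [9] in the *variational* approach. They take $\Phi=\partial f/\partial R$ to be continuous across a non-null interface between two $f(R)$ models. They find that a smooth junction requires continuity of $K_{\mu\nu}$ and $\nabla_\mu\Phi$, while $R$ may jump. They leave the null case open, and do not ask whether bulk solutions meeting these conditions exist.

This paper has three main findings. First, we obtain the junction conditions for any pair of curvature Lagrangians and any causal character, and show that they imply a common tangent condition. Many pairs of $f(R)$ models with matching $\Phi$ therefore cannot be glued in vacuum. Second, we prove the converse, for $f(R)$ models and for analytic non-degenerate theories of every order. Third, we solve the local Cauchy problem for glued $f(R)$ models.

The common tangent condition is the gravitational form of the Weierstrass–Erdmann corner conditions [10] and of Eshelby's force balance on a phase boundary [11]. For $f(\mathrm{Riemann})$ theories and non-null hypersurfaces, the Legendre transform that enters it also appears in the Hamiltonian constraint of [12]. A related condition for two static matter phases in $R+h(T)$ gravity was found in [13].

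## II. Gluing metric theories

Let $\mathcal M$ have dimension $d\ge3$. The hypersurface $\Sigma=\{\sigma=0\}$ divides it into $\mathcal M^\pm=\{\pm\sigma>0\}$. We use coordinates $(\sigma,y^i)$ and put $n_\mu=\partial_\mu\sigma$. Nothing is assumed about $n^2=n^\mu n_\mu$ unless stated. A field is *piecewise smooth* if it is smooth up to $\Sigma$ on each side, and its jump is $[A]=A^+-A^-$. If $[A]=0$, then $[\partial_\mu A]$ is proportional to $n_\mu$.

The action is

$$
S=\frac1{2\kappa}\sum_\pm\int_{\mathcal M^\pm}d^dx\,\sqrt{-g}\;f^\pm(g,\mathrm{Riem},\dots,\nabla^m\mathrm{Riem})+S_M ,\tag{1}
$$

where $f^\pm$ are smooth scalars. They contain at most $k=m+2$ derivatives of the metric. We take $g$ piecewise smooth and $C^{k-1}$, so that all arguments of $f^\pm$ are locally bounded. The first possible jump is

$$
B_{\mu\nu}=[\partial_\sigma^kg_{\mu\nu}].
$$

The matter tensor $\tau^{\mu\nu}$ is piecewise smooth, with no surface part unless stated. We call $g$ a *glued solution* if (1) is stationary under all smooth compactly supported variations of $g$. In Gaussian coordinates, every smooth junction of [9] is of this type with $k=2$.

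### A. $f(R)$ case

Put $\Phi=f'(R)$ and $U=\Phi R-f$ on each side. Stationarity means that

$$
\Phi G_{\mu\nu}+\tfrac12Ug_{\mu\nu}+g_{\mu\nu}\Box\Phi-\nabla_\mu\nabla_\nu\Phi=\kappa\tau_{\mu\nu}\tag{2}
$$

holds in the sense of distributions.

The tensor $N_{\mu\nu}=n^2g_{\mu\nu}-n_\mu n_\nu$ never vanishes, even where $n$ is null. The coefficient of $\delta'(\sigma)$ in (2) is $[\Phi]N_{\mu\nu}$, so $[\Phi]=0$. Then $[\nabla_\mu\Phi]=\lambda n_\mu$, and the coefficient of $\delta(\sigma)$ is $\lambda N_{\mu\nu}$. Hence (2) is equivalent to the bulk equations together with

$$
[\Phi]=0,\qquad[\nabla_\mu\Phi]=0.\tag{3}
$$

It follows that $[\nabla_\mu\nabla_\nu\Phi]=\chi n_\mu n_\nu$ for some $\chi$. The difference of the two bulk equations on $\Sigma$ is

$$
\Phi[G_{\mu\nu}]+\tfrac12[U]g_{\mu\nu}+\chi N_{\mu\nu}=\kappa[\tau_{\mu\nu}].\tag{4}
$$

For a $C^1$ metric,

$$
[R_{\mu\nu}]=n^\rho n_{(\mu}B_{\nu)\rho}-\tfrac12n^2B_{\mu\nu}-\tfrac12n_\mu n_\nu B^\rho{}_\rho,
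\qquad\text{so}\qquad[G_{\mu\nu}]n^\nu=0.\tag{5}
$$

Also $N_{\mu\nu}n^\nu=0$. Contracting (4) with $n^\nu$ therefore gives

$$
[U]\,n_\mu=2\kappa[\tau_{\mu\nu}]n^\nu.\tag{6}
$$

#### 1. Smooth transition in vacuum

In vacuum $[U]=0$. The tangent to the graph of $f$ has slope $\Phi$ and intercept $-U$, so the tangents to $f^+$ at $R^+$ and to $f^-$ at $R^-$ coincide.

The trace of (4) now reads $(d-2)\Phi[R]=2(d-1)\chi n^2$. Thus $[R]=0$ at any null point where $\Phi\ne0$.

On each side $dU=R\,d\Phi$. Differentiating $[U]=0$ along $\Sigma$ gives $[R]\,\partial_i\Phi=0$. If $(f^\pm)''\neq0$, then $\Phi$ and $R^\pm$ are locally constant on the open set where $[R]\ne0$. By continuity, that set is then also closed.

**Result 1.** *In a glued vacuum solution, the graphs of $f^\pm$ have a common tangent at $R^\pm$, at every point of $\Sigma$. Suppose also that $\Sigma$ is connected, that $\Phi$ and $(f^\pm)''$ do not vanish on it, and that $R$ jumps somewhere. Then $\Phi$, $R^+$ and $R^-$ are constant on $\Sigma$, and $\Sigma$ is nowhere null.*

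As an example take $f^\pm=R+a_\pm R^2-2\Lambda_\pm$ with $a_\pm\ne0$. Continuity of $\Phi$ only asks for $a_+R^+=a_-R^-$, which can always be met. The condition $[U]=0$ reads

$$
(\Phi-1)^2\,[1/a]=-8[\Lambda].\tag{7}
$$

If only $\Lambda$ differs, no vacuum gluing exists. If only $a$ differs, then $R^\pm=0$. A jump of $R$ needs $[1/a][\Lambda]<0$, and its size is then fixed by the couplings.

#### 2. Thin shells

The shells of [9] obey a similar relation. Let $\Sigma$ be non-null, and use the Gaussian form

$$
g=\epsilon\,d\sigma^2+h_{ij}\,dy^idy^j,\qquad \epsilon=\pm1,\qquad K_{ij}=-\tfrac12\partial_\sigma h_{ij}.\tag{8}
$$

With surface stress $S_{ij}$, the conditions of [9] are $[h_{ij}]=[\Phi]=[K]=0$ and $\Phi[K_{ij}]+[\partial_\sigma\Phi]h_{ij}=\epsilon\kappa S_{ij}$. The $\sigma\sigma$ bulk equation is

$$
\tfrac12\Phi\,(K^2-K_{ij}K^{ij}-\epsilon R_h)+\tfrac12\epsilon U-K\partial_\sigma\Phi+\epsilon D^iD_i\Phi=\kappa\tau_{\sigma\sigma},
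$$

where $D_i$ and $R_h$ belong to $h$. Its jump gives

$$
[U]=2\kappa\big(\epsilon[\tau_{\sigma\sigma}]+\bar K^{ij}S_{ij}\big),\qquad\bar K_{ij}=\tfrac12(K^+_{ij}+K^-_{ij}).\tag{9}
$$

A gap between the two tangent lines must therefore be supported by a pressure difference or by a shell.

### B. General cases

Write $\mathcal L=\sqrt{-g}f$ and $\gamma=\delta g$. Let $\simeq$ denote equality up to a divergence in the $y^i$. On each side,

$$
\delta\mathcal L\simeq\sum_{s=0}^kA_s^{\mu\nu}\partial_\sigma^s\gamma_{\mu\nu},\qquad
A_s^{\mu\nu}=\sum_{|I|\le k-s}(-\partial_y)^I\frac{\partial\mathcal L}{\partial(\partial_\sigma^s\partial_y^Ig_{\mu\nu})}.
$$

Define the Ostrogradsky momenta and the field equation tensor by

$$
\pi_r=\sum_{s=r+1}^k(-\partial_\sigma)^{s-r-1}A_s\quad(-1\le r\le k-1),\qquad\sqrt{-g}\,E^{\mu\nu}=-\pi_{-1}^{\mu\nu}.\tag{10}
$$

Since $\pi_{r-1}=A_r-\partial_\sigma\pi_r$,

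$$
\delta\mathcal L\simeq-\sqrt{-g}\,E^{\mu\nu}\gamma_{\mu\nu}+\partial_\sigma\sum_{r=0}^{k-1}\pi_r^{\mu\nu}\partial_\sigma^r\gamma_{\mu\nu}.\tag{11}
$$

The values of $\partial_\sigma^r\gamma$ on $\Sigma$ are independent. So $g$ is a glued solution exactly when $E^{\mu\nu}=\kappa\tau^{\mu\nu}$ on each side and $[\pi_r^{\mu\nu}]=0$ for $0\le r\le k-1$.

We now use covariance, as in the Noether current construction of [14]. For $\gamma=\pounds_\xi g$ we have $\delta\mathcal L=\partial_\mu(\mathcal L\xi^\mu)$. Taking $\xi$ supported away from $\Sigma$ gives $\nabla_\mu E^{\mu\nu}=0$. For any smooth compactly supported $\xi$, integrating (11) over one side then gives

$$
\int_\Sigma d^{d-1}y\,\Big\{\sum_{r=0}^{k-1}\pi_r^{\mu\nu}\partial_\sigma^r(\pounds_\xi g)_{\mu\nu}-\mathcal L\xi^\sigma-2\sqrt{-g}\,E^{\sigma\nu}\xi_\nu\Big\}=0.\tag{12}
$$

This holds on either side, without the field equations.

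The derivatives $\partial_\sigma^r\pounds_\xi g$ are continuous for $r\le k-2$, while $[\partial_\sigma^{k-1}\pounds_\xi g]=\xi^\sigma B$. The jump of (12) is therefore

$$
\int_\Sigma d^{d-1}y\,\Big\{\sum_{r=0}^{k-1}[\pi_r^{\mu\nu}]\partial_\sigma^r(\pounds_\xi g^-)_{\mu\nu}+\big(\pi_{k-1}^{+\,\mu\nu}B_{\mu\nu}-[\mathcal L]\big)\xi^\sigma-2\sqrt{-g}\,[E^{\sigma\nu}]\xi_\nu\Big\}=0.\tag{13}
$$

First choose $\xi=\sigma^{r+1}\eta$, so that $(\pounds_\xi g)_{\mu\nu}=2(r+1)\sigma^rn_{(\mu}\eta_{\nu)}+O(\sigma^{r+1})$. For $r=k-1$, equation (12) gives $\pi_{k-1}^{\sigma\nu}=0$ identically. For smaller $r$, equation (13) gives $[\pi_r^{\sigma\nu}]=0$ once all higher momenta are continuous. By descending induction, only the tangential conditions

$$
[\pi_r^{ij}]=0,\qquad 0\le r\le k-1,\tag{14}
$$

need to be imposed.

Next fix a point of $\Sigma$. The only derivative of $g$ in $f^\pm$ that can jump is $X=\partial_\sigma^kg$. Freeze all the others, and call the resulting functions $F^\pm(X)$. We have $\pi_{k-1}=\sqrt{-g}\,\partial F/\partial X$, so $F^\pm$ depend only on the tangential components $X_{ij}$. The last of the conditions (14) says that

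$$
P^{ij}:=\frac{\partial F^+}{\partial X_{ij}}(X^+)=\frac{\partial F^-}{\partial X_{ij}}(X^-).
$$

Inserting (14) and the bulk equations into (13), with $\xi$ arbitrary, we obtain

$$
\big(P^{ij}B_{ij}-[f]\big)\,n^\mu=2\kappa[\tau^{\mu\nu}]n_\nu.\tag{15}
$$

For $f(R)$ one has $P^{ij}B_{ij}=\Phi[R]$, and (15) becomes (6).

**Result 2.** *For any $f^\pm$ and any causal character of $\Sigma$, the glued solutions are the bulk solutions that satisfy (14). They all obey (15). In vacuum, the graphs of $F^\pm$ have a common tangent hyperplane at $X^\pm$:*

$$
\partial F^+(X^+)=\partial F^-(X^-)=P,\qquad F^+(X^+)-F^-(X^-)=P\cdot(X^+-X^-).\tag{16}
$$

A change of adapted coordinates acts on $X$ by an invertible affine map. So neither (16) nor the invertibility of the Hessians $\mathcal H^\pm=\partial^2F^\pm/\partial X_{ij}\partial X_{lq}$ depends on the coordinates.

#### 1. Sufficiency of the common tangent

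Let $f^\pm$ be analytic, let $\Sigma$ be non-null, and use (8). Each $A_s$ contains at most $k$ normal derivatives of $h$, and at most $2k-s$ derivatives in all. For $-1\le r\le k-2$, the highest normal derivative in (10) thus comes from $s=k$:

$$
\pi_r^{ij}=(-1)^{k-1-r}\sqrt{-g}\;\mathcal H^{ij,lq}\,\partial_\sigma^{2k-1-r}h_{lq}+\cdots.\tag{17}
$$

The omitted terms have fewer normal derivatives, and total order at most $2k-1-r$. When $\mathcal H$ is invertible, the case $r=-1$ shows that $E^{ij}=0$ is a Cauchy–Kovalevskaya system of order $2k$. It has a unique local analytic solution for analytic data $h,\dots,\partial_\sigma^{2k-1}h$ on $\Sigma$.

For that solution, $\nabla_\mu E^{\mu\nu}=0$ is a linear homogeneous Cauchy–Kovalevskaya system for $E^{\sigma\nu}$. So all the vacuum equations hold, provided the constraints $E^{\sigma\nu}=0$ hold on $\Sigma$.

*Continuing a given solution.* Let $g^-$ be an analytic vacuum solution and let $\Sigma$ be analytic. Suppose that an analytic $X^+(y)$ satisfies (16) along $\Sigma$, with $\mathcal H^+$ invertible. On $\Sigma$ set $\partial_\sigma^sh^+=\partial_\sigma^sh^-$ for $s<k$, and $\partial_\sigma^kh^+=X^+$.

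By (17), the conditions (14) with $r=k-2,\dots,0$ determine $\partial_\sigma^{k+1}h^+,\dots,\partial_\sigma^{2k-1}h^+$ in turn. Solve $E^{+ij}=0$ with these data. All momenta are now continuous, so (13) and (16) give $[E^{\sigma\nu}]=0$. The constraints therefore hold on the plus side too, and we have a glued solution.

*Realizing a given jump.* Now prescribe only the $k$-jet of $g^-$ at a point $p$, a unit covector $n$, and a tangential tensor $B\neq0$. Assume that (16) holds at $p$ with $X^+=X^-+B$, and that both Hessians are invertible there.

Take an analytic metric with this jet, and an analytic hypersurface through $p$ with normal $n$. Its second fundamental form at $p$ can be chosen freely, so we arrange $\partial_\sigma h_{22}(p)\ne0$. Keep $h,\dots,\partial_\sigma^{k-1}h$ on $\Sigma$ from this metric. This fixes the functions $F^\pm(y,X)$.

Solve $\partial F^\pm=P$ locally for $X^\pm(y,P)$, and put $U^\pm=P\cdot X^\pm-F^\pm$. Condition (16) becomes $U^+(y,P)=U^-(y,P)$. It holds at $p$, where

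$$
\partial(U^+-U^-)/\partial P=B\ne0 .
$$

The implicit function theorem gives an analytic $P(y)$ that satisfies it near $p$. Set $\partial_\sigma^kh^-=X^-(y,P(y))$, and set $\partial_\sigma^sh^-=0$ for $k<s\le2k-2$. By (17), choosing the last datum $\partial_\sigma^{2k-1}h^-$ is the same as choosing $\pi_0^{ij}$.

To find how the constraints depend on $\pi_0^{ij}$, use (12) with

$$
\xi^\sigma=\zeta(y),\qquad\xi^i=\eta^i(y)-\epsilon\int_0^\sigma h^{ij}\partial_j\zeta\,d\sigma
$$

near $\Sigma$. Then $\pounds_\xi g$ is purely tangential, and equals $\zeta\,\partial_\sigma h_{ij}+2D_{(i}\eta_{j)}$ on $\Sigma$. The terms with $r\ge1$, and $\mathcal L$ itself, contain at most $2k-2$ normal derivatives. The constraints thus take the form

$$
\pi_0^{ij}\,\partial_\sigma h_{ij}=c,\qquad D_j\pi_0^{ij}=c^i,\tag{18}
$$

where $c$ and $c^i$ are analytic and already fixed.

Set all components of $\pi_0^{ij}$ to zero except $\pi_0^{1i}=\pi_0^{i1}$ and $\pi_0^{22}$. The first equation gives $\pi_0^{22}$ algebraically. In the second, $\pi_0^{22}$ is differentiated only along $y^2$. So the second equation is a Cauchy–Kovalevskaya system for the $\pi_0^{1i}$ in the variable $y^1$, and has a local solution. This produces a vacuum solution $g^-$, which we continue as above with $X^+(y,P(y))$.

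**Result 3.** *Let $f^\pm$ be analytic.*

*(a) Let $g^-$ be an analytic vacuum solution and $\Sigma$ an analytic non-null hypersurface. Each analytic solution $X^+$ of (16) with $\mathcal H^+$ invertible gives a local continuation of $g^-$ by the theory $f^+$. It is unique among analytic metrics of the form (8).*

*(b) Prescribe at one point a $k$-jet, a non-null normal and a tangential jump $B\neq0$, with both Hessians invertible. These occur in a glued vacuum solution if and only if (16) holds at that point.*

#### 2. Einstein gravity glued to quadratic gravity

Part (a) allows $f^-$ to be degenerate. In $d=4$, take $f^-=R$ and $f^+=R+aR^2+b\,C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}$ with $ab\ne0$. Let $\mathcal E$ and $\mathcal B$ be the electric and magnetic parts of the Weyl tensor with respect to the unit normal. Then

$$
F^+-F^-=aR^2+8b\,(\mathcal E_{ij}\mathcal E^{ij}-\mathcal B_{ij}\mathcal B^{ij}).
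$$

The map $X\mapsto(R,\mathcal E_{ij})$ is an affine bijection, and $\mathcal B$ does not depend on $X$. Hence $\mathcal H^+$ is invertible. Since $F^-$ is affine, (16) says that $F^+-F^-$ and its gradient vanish at $X^+$:

$$
R^+=0,\qquad\mathcal E^+_{ij}=0,\qquad\mathcal B_{ij}\mathcal B^{ij}=0 .
$$

The first two equations fix $X^+$. So an analytic Ricci-flat metric can be locally continued into quadratic gravity across an analytic non-null $\Sigma$ exactly when $\mathcal B_{ij}\mathcal B^{ij}=0$ on $\Sigma$. In the Schwarzschild metric, $\mathcal B=0$ on every spherically symmetric non-null hypersurface. The Weyl tensor then drops to zero across $\Sigma$.

#### 3. A single theory

Let $f^+=f^-$, with $\mathcal H$ invertible and the metric in the form (8). If $B=0$, then (14) and (17) make $h$ continuous with its first $2m+3$ normal derivatives, and (15) gives $[\tau^{\mu\nu}]n_\nu=0$. These are the generic matching conditions of [8].

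If the graph of $F$ has a hyperplane tangent at two non-degenerate points, Result 3(b) gives further solutions with $B\ne0$. They are stationary points of the action, and involve no shell and no product of singular distributions. They lie outside the class admitted in [8] because we do not expand derivatives of the momenta by the chain rule across $\Sigma$.

## III. Einstein frame

For $f(R)$ models $\mathcal H$ has rank at most one, so Result 3 does not apply. We treat them separately, in vacuum and with $d=4$.

Suppose that the graphs of $f^\pm$ share a tangent of slope $\Phi_*>0$, with $(f^\pm)''\ne0$ at the contact points. Then $U^\pm$ are smooth functions of $\Phi$ near $\Phi_*$. Put

$$
\tilde g=\Phi g,\qquad\phi=\sqrt{\frac3{2\kappa}}\,\ln\frac\Phi{\Phi_*},\qquad V^\pm=\frac{U^\pm}{2\kappa\Phi^2},
$$

and drop the tildes. By (3) and the usual equivalence of frames [9], a glued solution is a piecewise smooth $C^1$ pair $(g,\phi)$ that satisfies

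$$
R_{\mu\nu}=\kappa\,(\partial_\mu\phi\,\partial_\nu\phi+V^\pm g_{\mu\nu}),\qquad\Box\phi=(V^\pm)'\qquad\text{on }\mathcal M^\pm.\tag{19}
$$

The common tangent means that $V^+(0)=V^-(0)$. The difference $\Delta=(V^+)'(0)-(V^-)'(0)$ is proportional to the jump of the Jordan frame Ricci scalar.

### A. Existence of a gluing

Take $\phi=\phi(\sigma)$ and $g=\epsilon\,d\sigma^2+\ell(\sigma)^2\hat h$, where $\hat h$ has constant curvature $c$. With a dot for $d/d\sigma$, equations (19) become

$$
3\ddot\ell=-\kappa\ell\,(\dot\phi^2+\epsilon V),\qquad
\ddot\phi+3\frac{\dot\ell}{\ell}\dot\phi=\epsilon V',\qquad
3\dot\ell^2-\kappa\ell^2\big(\tfrac12\dot\phi^2-\epsilon V\big)=3\epsilon c .
$$

The first two equations make the left side of the third constant. Solve them on each side with $\ell=1$ and $\dot\ell=\phi=\dot\phi=0$ at $\sigma=0$. Since $V^+(0)=V^-(0)$, the third equation holds on both sides with the same $c=\kappa V(0)/3$. If one of the $f^\pm$ is linear, the construction still works, with $\phi\equiv0$, constant $V$ and no scalar equation on that side. Together with Result 1, this gives the following.

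**Result 4.** *Let $d=4$. Let each of $f^\pm$ have $f'>0$, and either be linear or have $f''\neq0$, on the range of $R$ considered. The two models can be glued in vacuum if and only if their graphs have a common tangent. Each common tangent is realized by both timelike and spacelike interfaces.*

This also applies to two branches of one function. For example, $f=R+a(R^2-R_0^2)^2$ with $aR_0\ne0$ has vacuum solutions in which $R$ jumps from $-R_0$ to $R_0$.

### B. Evolution of the interface

By Result 1, an interface across which $R$ jumps lies in a level set of $\phi$. We consider a timelike interface $\{\phi=0\}$ with $d\phi\neq0$. After replacing $\phi$ by $-\phi$ if necessary, $\mathcal M^\pm=\{\pm\phi>0\}$. The position of $\Sigma$ is now an unknown.

Cauchy data on a spacelike slice $\mathcal S=\{t=0\}$ consist of its two fundamental forms, $\phi$, and the normal derivative of $\phi$. Away from $\Sigma$ the problem is the standard one [15]. So let $p\in\mathcal S$ be a point where $\phi=0$ and $d\phi$ is spacelike.

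We write $O(t^\infty)$ for a quantity that vanishes to all orders at $t=0$ on each side. The data are *compatible* if, near $p$, they are induced by a piecewise smooth $C^1$ pair $(\bar g,\bar\phi)$, with interface $\{\bar\phi=0\}$, that satisfies (19) up to $O(t^\infty)$. This expresses the constraints and the usual corner conditions on $\mathcal S\cap\Sigma$. It is necessary, since any solution is itself such a pair.

Compatible data need have no symmetry. For analytic $f^\pm$, take any analytic Lorentzian metric $h$ on $\Sigma$, with $\phi=0$ and $K_{ij}=K_0h_{ij}$ for a large constant $K_0$. The momentum constraint on $\Sigma$ holds. The Hamiltonian constraint fixes the same positive $(\partial_\sigma\phi)^2$ on both sides. The Cauchy–Kovalevskaya theorem then gives a glued solution, whose slices carry compatible data.

*Fixing the interface.* We use $\phi$ itself as a coordinate. Take a chart $(t,\sigma,y^2,y^3)$ in which $(\bar g,\bar\phi)$ is $C^1$, and set $x^\mu=(t,\bar\phi,y^2,y^3)$. Define gauge source functions [16] by

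$$
Y^1=V'(x^1),\qquad Y^A=\Box_{\bar g}\,x^A\quad(A=0,2,3),
$$

regarded as fixed functions of $x$. They are piecewise smooth, and $[Y^\mu]=\Delta\,\delta^\mu_1$. We seek a metric with $\phi=x^1$ and $\Box x^\mu=Y^\mu$. The scalar equation is then one of the gauge conditions.

Bochner's formula for $g^{\mu\nu}=\nabla x^\mu\cdot\nabla x^\nu$ gives

$$
2R^{\mu\nu}=g^{\alpha\beta}\partial_\alpha\partial_\beta g^{\mu\nu}+(\Box x^\alpha)\partial_\alpha g^{\mu\nu}-2g^{\alpha(\mu}\partial_\alpha\Box x^{\nu)}-2g^{\alpha\gamma}g^{\beta\delta}\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\gamma\delta}.\tag{20}
$$

The *reduced equations* on each side are (20), with $\Box x^\mu$ replaced by $Y^\mu$ and $R^{\mu\nu}$ replaced by $\kappa(g^{\mu1}g^{\nu1}+Vg^{\mu\nu})$.

The coordinates $x^\mu$ are only $C^1$, so the metric components acquire a kink. In a chart where the metric is $C^1$, we have $[\nabla_\alpha\nabla_\beta x^\mu]=\partial_\alpha\phi\,\partial_\beta\phi\,[\Box x^\mu]/g^{11}$. Differentiating $\nabla x^\mu\cdot\nabla x^\nu$ then gives

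$$
[\partial_1g^{\mu\nu}]=2g^{1(\mu}[\Box x^{\nu)}]/g^{11}.\tag{21}
$$

We therefore impose, at $x^1=0$,

$$
[g^{\mu\nu}]=0,\qquad[\partial_1g^{\mu\nu}]=J^{\mu\nu}(g):=2\Delta\,g^{1(\mu}\delta_1^{\nu)}/g^{11}.\tag{22}
$$

*Solving the reduced equations.* Substitute

$$
g^{\mu\nu}=w^{\mu\nu}+x^1_+\,J^{\mu\nu}(w),\qquad x^1_+=\max(x^1,0).
$$

This is invertible for small $x^1$, and (22) holds exactly when $w$ is $C^1$. After multiplication by $(\partial g/\partial w)^{-1}$, the reduced equations take the form (A1) of the Appendix.

The metric $\bar g$ satisfies the reduced equations and (22) up to $O(t^\infty)$. The Appendix therefore gives an exact solution $g=\bar g+O(t^\infty)$ near $p$.

Now replace $x^1$ by

$$
z=x^1-\frac{\Delta\,(x^1_+)^2}{2\,g^{11}|_{x^1=0}} .
$$

The jumps of $\partial_1g^{zz}$, $\partial_1g^{zA}$ and $\partial_1g^{AB}$ are $J^{11}-2\Delta$, $\,J^{1A}-\Delta g^{1A}/g^{11}$ and $J^{AB}$. All three vanish. So $g$ and $\phi$ are $C^1$ in the new chart.

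*Propagating the gauge.* Let $Z=(\Box x^\mu-Y^\mu)\,\partial/\partial x^\mu$. It is $O(t^\infty)$, and it is continuous by (21) and (22). Subtracting the reduced equations from (20) and reversing the trace gives, on each side,

$$
G_{\mu\nu}-\kappa T_{\mu\nu}=-\nabla_{(\mu}Z_{\nu)}+\tfrac12g_{\mu\nu}\nabla_\rho Z^\rho,\tag{23}
$$

where $T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\big(\tfrac12(\partial\phi)^2+V\big)$.

Work in the new chart, where $[\nabla_\mu Z_\nu]=n_\mu\zeta_\nu$ for some $\zeta_\nu$. The common tangent condition enters here: it makes $V$, and hence $T_{\mu\nu}$, continuous. By (5), contracting the jump of (23) with $n^\mu$ gives $n^2\zeta_\nu=0$. Thus $Z$ is $C^1$.

Since $\Box\phi-V'=Z^\rho\partial_\rho\phi$, the divergence of (23) is

$$
\Box Z_\nu+R_{\nu\rho}Z^\rho=2\kappa\,(Z^\rho\partial_\rho\phi)\,\partial_\nu\phi .
$$

This is a homogeneous system of the form (A1), with zero data. Hence $Z=0$ near $p$, and $(g,\phi)$ solves (19).

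### C. Uniqueness

Let $(g',\phi')$ be another glued solution with the same data, and with interface $\Sigma'=\{\phi'=0\}$. To put it in the same gauge, we set $x^1=\phi'$ and solve

$$
\Box_{g'}x^A=Y^A(x^0,\phi',x^2,x^3).\tag{24}
$$

On $\mathcal S$ we give $x^A$ the same values and unit normal derivatives as in the first solution. This system has the form (A1), so it suffices to find an approximate solution as required in the Appendix.

On each side, solve (24) as a formal series in $t$, and sum the series by Borel's lemma. This gives maps $\psi^\pm=(x^0,\phi',x^2,x^3)$ into the first solution. In these coordinates $g'$ satisfies the reduced equations up to $O(t^\infty)$. It also has the same Cauchy data as $g$, because $\Box x^\mu=Y^\mu$ fixes the time derivatives of the lapse and shift. The two metrics therefore have the same Taylor series in $t$. So $\psi^\pm$ are isometries up to $O(t^\infty)$.

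Both maps send $\Sigma'$ to $\Sigma$, preserve the time orientation, and agree on the corner $\mathcal S\cap\Sigma'$. Up to $O(t^\infty)$, both carry the unit-speed geodesics of $\Sigma'$ normal to the corner to those of $\Sigma$. Hence $\psi^+=\psi^-+O(t^\infty)$ on $\Sigma'$. To the same accuracy, both carry the unit normal of $\Sigma'$ to that of $\Sigma$. Thus $[x^A]$ and $[\partial x^A]$ are $O(t^\infty)$.

The Appendix now gives an exact $C^1$ solution of (24). In these coordinates $g'$ satisfies the reduced equations and, by (21), the conditions (22). Its data are those of $g$, so $g'=g$ near $p$.

**Result 5.** *Let two smooth $f(R)$ models in $d=4$ share a tangent of slope $\Phi_*>0$, with $f''\ne0$ at both contact points. Take compatible vacuum data near a point where $\Phi=\Phi_*$ and $d\Phi$ is spacelike. Near that point there is a glued solution with these data, whose interface is the timelike hypersurface $\{\Phi=\Phi_*\}$. It is locally unique, interface included, up to a piecewise smooth $C^1$ isometry that preserves $\Phi$.*

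## IV. Conclusion

For any two curvature Lagrangians and any causal character, the junction conditions are the continuity (14) of the tangential momenta. In vacuum they imply

$$
\Big[\frac{\partial F}{\partial X}\Big]=0,\qquad\Big[X\cdot\frac{\partial F}{\partial X}-F\Big]=0 .
$$

For $f(R)$ models these read

$$
[f']=0,\qquad[Rf'-f]=0 .
$$

The first is the relation used in [9]. The second decides whether a gluing exists, and restricts the jump of $R$ to the contact points of a common tangent. For $f(R)$ models, and for nonzero jumps in analytic non-degenerate theories, nothing else obstructs a local non-null gluing. The second condition is also what propagates the gauge in the Cauchy problem, so the interface needs no separate law of motion.

All our existence results are local. Result 3 needs analyticity, and says nothing about stability. For pairs of degenerate theories other than $f(R)$, such as two Lovelock theories, we have shown only that the common tangent is necessary within our regularity class. Result 5 excludes interfaces with $d\Phi=0$, which arise when one side is exactly Einstein gravity. That case, which is relevant to über-gravity, and the inclusion of matter in the Cauchy problem remain open here.

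## Appendix: Wave equations with an interface

Near the origin of $\mathbb R^4$, with $x=(t,x^1,x^2,x^3)$, consider the system

$$
a^{\alpha\beta}(x,w)\,\partial_\alpha\partial_\beta w=Q(x,w,\partial w)\qquad(x^1\ne0).\tag{A1}
$$

Here $a$ and $Q$ are smooth on each of $\pm x^1\ge0$. The matrix $a$ is continuous and Lorentzian, with $a^{00}<0<a^{11}$. We prove two statements.

1. Two piecewise smooth $C^1$ solutions with the same Cauchy data at $t=0$ agree near the origin.
2. Let $\bar w$ be piecewise smooth. Suppose that $[\bar w]$, $[\partial_1\bar w]$ and the error of $\bar w$ in (A1) are all $O(t^\infty)$. Then there is a piecewise smooth $C^1$ solution $w=\bar w+O(t^\infty)$ near the origin.

Andersson and Oliynyk [17] proved a closely related theorem for jumps in the lower-order terms. Our principal coefficients also have a kink, so we give a proof, by the standard method of tangential energy estimates.

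*Uniqueness.* The difference $v$ of two solutions has bounded second derivatives. It satisfies $|a^{\alpha\beta}\partial_\alpha\partial_\beta v|\le C(|v|+|\partial v|)$ almost everywhere, with $a$ Lipschitz. The energy inequality on a lens-shaped region gives $v=0$.

*Preparation.* Subtract $\theta(x^1)([\bar w]+x^1[\partial_1\bar w])$ from $\bar w$, where $\theta$ is the step function. This makes $\bar w$ of class $C^1$. Divide (A1) by $a^{11}$, and write $w=\bar w+v$ and $u=(v,\partial v)$. After renaming the coefficients,

$$
a^{\alpha\beta}(x,v)\,\partial_\alpha\partial_\beta v=Q(x,u),\qquad a^{11}=1,\qquad Q(x,0)=O(t^\infty).
$$

It suffices to treat $t\ge0$. The case $t\le0$ is the same, and the two solutions join to all orders. Subtract $\theta(-t)Q(x,0)$ from $Q$, and seek $v$ vanishing for $t\le0$. By cutoffs, we may assume that $Q$ and $a-a(0,0)$ have compact support in all their arguments, and that $a$ is uniformly close to $a(0,0)$.

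Let $D$ stand for $\partial_t,\partial_2,\partial_3$. Let $H^s$ be the Sobolev space on a slice $\{x^1=\text{const},\ t<T\}$, with $T\le1$. Put

$$
\|u\|_s^2=\int\|u\|_{H^s}^2\,dx^1,\qquad|u|_s=\sup_{x^1}\|u\|_{H^s}.
$$

Then $|u|_s^2\le2\|u\|_s\|\partial_1u\|_s$, and in particular $|v|_s\le C\|u\|_s$. The slices are three-dimensional half-spaces, so $H^2$ is an algebra that embeds in $L^\infty$. On them we use Moser's composition and commutator inequalities [18]. The latter gives

$$
\|[D^I,a]q\|_{L^2}\le C_s\big(\|Da\|_{H^2}\|q\|_{H^{s-1}}+\|Da\|_{H^{s-1}}\|q\|_{H^2}\big),\qquad|I|\le s.\tag{A2}
$$

By translation invariance, the constants do not depend on $T$.

*The linear step.* Starting from $v=0$, define the next iterate $v'$ by

$$
Lv':=a^{\alpha\beta}(x,v)\,\partial_\alpha\partial_\beta v'=Q(x,u),\qquad v'=0\ \text{ for }t\le0 .
$$

Because $a^{11}=1$, the commutator $[D^I,L]v'$ is a sum of terms $[D^I,a]Du'$. For the same reason,

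$$
\partial_1^2v'=Q-(\text{terms of the form }a\,Du').\tag{A3}
$$

To construct $v'$, mollify $a$ and $Q$ in $x^1$, and solve the resulting smooth linear problem. The energy inequality and (A3) bound every $D^Iu'$ and $D^I\partial_1u'$ in $L^2$. These bounds involve only the Lipschitz norm of $a$ and tangential derivatives of $a$ and $Q$, so they survive the removal of the mollifier. The limit is $C^1$. Differentiating (A3) in $x^1$ on each side shows that it is piecewise smooth.

*Uniform bounds.* Suppose that $|u|_2\le1$ and $\|u\|_3\le\eta\le1$. Then $a$ is uniformly Lipschitz. The composition inequality gives

$$
\|Q\|_s\le e_s+C_s\|u\|_s,\qquad|Da|_{s-1}\le C_s(1+\|u\|_s),
$$

where $e_s=\|Q(\cdot,0)\|_s\to0$ as $T\to0$. The energy inequality reads $\int_{t=T}(|q|^2+|\partial q|^2)\le C\|Lq\|_0^2$. Apply it to $q=D^Iv'$ and use (A2). For $s\ge3$,

$$
\frac d{dT}\|u'\|_s^2\le C_s\Big(e_s^2+\|u\|_s^2+\|u'\|_s^2+(1+\|u\|_s^2)\,\|u'\|_3^2\Big).\tag{A4}
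$$

For $s=3$, Gronwall's inequality gives $\|u'\|_3^2\le CT(e_3^2+\eta^2)$. Equation (A3) gives $|u'|_2\le C(\|u'\|_3+e_2+\eta)$. Choose first $\eta$ and then $T$ small. Then $\|u'\|_3\le\eta$ and $|u'|_2\le1$, so these bounds hold for all iterates.

For $s>3$, inequality (A4) becomes $\frac d{dT}\|u'\|_s^2\le C_s(1+\|u\|_s^2+\|u'\|_s^2)$. By induction, every iterate obeys $1+\|u\|_s^2\le e^{2C_sT}$, on the same time interval for all $s$. By (A3), the norms $\|\partial_1u\|_s$ are also uniformly bounded. Hence $Du$ is uniformly bounded in $L^\infty$.

*Convergence.* The differences of consecutive iterates now satisfy $\frac d{dT}\|\delta u'\|_0^2\le C\|\delta u\|_0^2$. The square of the $N$-th difference is therefore $O\big((CT)^N/N!\big)$. So the iterates converge in $\|\cdot\|_0$, and by interpolation in every $\|\cdot\|_s$ and $|\cdot|_s$.

The limit is $C^1$ and solves the equation. It is piecewise smooth by (A3). It vanishes for $t\le0$, so it is $O(t^\infty)$, and the cutoffs are inactive near the origin. This proves statement 2.
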